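\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=2.9cm,right=2.9cm,top=3.3cm,bottom=3.4cm,a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Tm}{\mathcal{T}_{\min}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PGL}{\operatorname{PGL}}

\begin{document}

\title{Sharp Rates of Mixing and Counting in Trees}
\author{Claude}
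\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be any non-elementary discrete group of automorphisms of a locally finite tree, with a potential whose Gibbs measure is finite. We prove that Kwon's weighted spectral gap property is necessary and sufficient for exponential mixing of the geodesic translation map. It already follows from the exponential decay of a single correlation function. When it holds, we expand the correlations up to an error governed by the critical exponent at infinity, and this threshold is optimal. On every subexponential scale, we prove that correlations and the tail of the hitting time of a compact set obey the same bounds, and we determine exactly when the two are asymptotically proportional. We deduce a second term for the orbit counting function, and we construct subgroups of $\PGL_2(\mathbb{F}_q[t])$ with finite Bowen-Margulis measure and prescribed slow rates of mixing.
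\end{abstract}

\section{Introduction}

Let a discrete group $\Gamma$ act on a negatively curved space. The number of points of an orbit in a large ball is controlled by the mixing of the geodesic flow on the quotient. For lattices this principle is developed in \cite{EM}. Roblin \cite{Rob} found the main term when the Bowen-Margulis measure is finite and mixing, and Mohammadi and Oh \cite{MO} obtained error terms for a class of thin groups acting on real hyperbolic space. An error term requires a rate of mixing, so one would like to know what determines that rate.

We study this question on a locally finite tree $\cT$. Kwon \cite[Theorem 1.1]{Kw} proved exponential mixing when $\Gamma$ is \emph{full}, that is, contains every automorphism preserving each $\Gamma$-orbit of edges, and has the \emph{weighted spectral gap} (WSG) property. He asked whether a group with finite Bowen-Margulis measure can fail WSG. Broise-Alamichel, Parkkonen and Paulin \cite[\S9.2]{BPP} removed fullness: using Young towers \cite{Yo}, they showed that an exponential tail for the return time to a finite set gives exponential decay of H\"older correlations. Further exponentially mixing lattices are studied in \cite{BPP2}, \cite{CFS} and \cite{Kw2}, and Arends, Peterson and Weich \cite{APW} describe the resonances of geometrically finite regular quotients. The mixing results in these works are sufficient conditions for an exponential bound. Here we prove the converse, describe the exponential regime more precisely, and treat slower rates.

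Throughout, $\Gamma<\Aut(\cT)$ is discrete, non-elementary and without inversions, and $\widetilde F\colon E\cT\to\mathbb{R}$ is a $\Gamma$-invariant potential with finite critical exponent $\delta$. We do not assume that $\Gamma$ is full, or that $\widetilde F$ or the degrees of $\cT$ are bounded. We assume that the Gibbs measure $m=m_{\Gamma,F}^{\nu^-,\nu^+}$ on the space of geodesics $\Gamma\backslash S\cT$ is finite (see Section \ref{two}).

Let $\Tm$ be the minimal invariant subtree, let $\cS=\Gamma\backslash E\Tm$, and let $k\Z$ be the group generated by the translation lengths of $\Gamma$. The geodesic translation map $\phi$ cyclically permutes $k$ open and closed pieces of the support of $m$. Let $X$ be one of them, let $\mu$ be the normalized restriction of $m$ to $X$, and put
$$\Phi=\phi^{\circ k}|_X,\qquad \Cov_n(f,g)=\int_X f\cdot(g\circ\Phi^n)\,d\mu-\mu(f)\mu(g).$$
We write a geodesic as its sequence of edges $\xi=(\xi_j)_{j\in\Z}$ and regard functions on $X$ as $\Gamma$-invariant functions of $\xi$. For $0<\theta<1$, let $\cH_\theta$ be the space of functions on $X$ with
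$$\|f\|_\theta=\sup|f|+\sup\{\theta^{-r}|f(\xi)-f(\eta)|\colon r\ge0,\ \xi_j=\eta_j\text{ for }|j|\le kr\}<\infty.$$
A function is \emph{H\"older} if it lies in some $\cH_\theta$.

The classes $\Gamma\xi_j$ form a Markov chain on $\cS$, with a transition matrix $P$ (Section \ref{three}). Let $\cS_0\subset\cS$ be the set of values of $\Gamma\xi_0$ on $X$. For a finite non-empty set $B\subset\cS_0$, the \emph{hitting time} and its tail are
$$\tau_B(\xi)=\inf\{j\ge0\colon\Gamma\xi_{kj}\in B\},\qquad T^B_n=\mu(\tau_B>n).$$

\begin{defn}[\cite{Kw}] The pair $(\Gamma,\widetilde F)$ has the \emph{WSG property} if $PV\le\rho V$ outside a finite subset of $\cS$, for some function $V\colon\cS\to(0,\infty)$ and some $0<\rho<1$.
\end{defn}

\begin{defn} Let $B\subset\cS$ be finite and non-empty, and choose a lift of each of its elements. Consider the geodesic paths $(e_0,\dots,e_n)$ in $\Tm$ which start with a chosen lift and lie over $B$ again for the first time at $e_n$. Let $\Sigma_B(n)$ be the sum of $e^{\widetilde F(e_1)+\dots+\widetilde F(e_n)}$ over these paths. The \emph{critical exponent at infinity} is
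$$\delta_\infty=\inf_B\delta_B,\qquad\text{where }\ \delta_B=\limsup_{n\to\infty}\frac1n\log\Sigma_B(n).$$
\end{defn}

This is a version for trees of the entropy at infinity of \cite{ST}. The inequality $\delta_\infty<\delta$ is known as \emph{strong positive recurrence}.

\begin{defn} A positive sequence $w$ is \emph{subexponential} if $w_n=\mathbb{P}(W>n)$ for a random variable $W$ with values in $\Z_{\ge0}$, if $w_{n+1}\sim w_n$, and if $\mathbb{P}(W+W'>n)\sim2w_n$ for an independent copy $W'$ of $W$.
\end{defn}

This is the usual class from probability theory. It contains the tails which are eventually equal to $n^{-a}$, $(\log n)^{-a}$ or $e^{-n^b}$, where $a>0$ and $0<b<1$. Our main theorem is the following.

\begin{thm}\label{main} Let $\Gamma$ and $\widetilde F$ be as above, with $\|m\|<\infty$.
\begin{enumerate}[(1)]
\item The following are equivalent.
\begin{enumerate}[(a)]
\item $(\Gamma,\widetilde F)$ has the WSG property.
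\item $\delta_\infty<\delta$.
\item $T^B_n$ decays exponentially for some, equivalently every, $B$.
\item For each $\theta$ there are $C$ and $\rho<1$ with $|\Cov_n(f,g)|\le C\rho^n\|f\|_\theta\|g\|_\theta$ on $\cH_\theta$.
\item $\Cov_n(f,g)$ decays exponentially for one pair of compactly supported H\"older functions with $\mu(f)\mu(g)\ne0$.
\end{enumerate}
\item Suppose that $\max\{\theta,e^{k(\delta_\infty-\delta)}\}<\rho<1$. There are finitely many $\lambda_i\in\mathbb{C}$ with $\rho\le|\lambda_i|<1$, and finitely many bounded bilinear forms $c_{ij}$ on $\cH_\theta$, such that
\begin{equation}\label{expansion}
\Cov_n(f,g)=\sum_{i,j}c_{ij}(f,g)\,n^j\lambda_i^n+O(\rho^n\|f\|_\theta\|g\|_\theta).
\end{equation}
\item For every subexponential sequence $w$, the following are equivalent.
\begin{enumerate}[(a)]
\item $T^B_n=O(w_n)$ for some, equivalently every, $B$.
\item For each $\theta$ there is $C$ with $|\Cov_n(f,g)|\le Cw_n\|f\|_\theta\|g\|_\theta$ on $\cH_\theta$.
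\item $\Cov_n(f,g)=O(w_n)$ for one pair of compactly supported H\"older functions with $\mu(f)\mu(g)\ne0$.
\end{enumerate}
When they hold, we have for every $B$, uniformly in $f,g\in\cH_\theta$,
\begin{equation}\label{leading}
\Cov_n(f,g)=\int_{\{\tau_B>n\}}\big(f-\mu(f)\big)\big(g\circ\Phi^n-\mu(g)\big)\,d\mu+o(w_n)\|f\|_\theta\|g\|_\theta.
\end{equation}
\item Suppose that $T_n^B>0$ for all $n$. The formula
\begin{equation}\label{sharp}
\Cov_n(f,g)=\big(\mu(f)\mu(g)+o(1)\big)\,T_n^B
\end{equation}
holds for all compactly supported H\"older $f,g$ if and only if $T^B$ is subexponential.
\end{enumerate}
\end{thm}

The theorem of \cite{Kw} is the implication (a)$\Rightarrow$(d) of part (1) for full groups. It is stated in the arXiv version for all of $C_c$, but some regularity is necessary (Remark \ref{continuous}). The implication (c)$\Rightarrow$(d) is the criterion of \cite{BPP}. Once the Markov chain is available, the equivalence of (a), (b) and (c) belongs to the classical theory of geometric ergodicity \cite[Chapter 15]{MT}; compare \cite{CS}. When $f=g$ is the indicator of one state, (e)$\Rightarrow$(c) is Kendall's renewal theorem. To our knowledge, the converse for an arbitrary pair, which is what counting problems require, is new, and so are parts (2)--(4) for groups acting on trees.

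Parts (3) and (4) have predecessors in other settings. For scalar renewal sequences, estimates and converses of this kind go back to \cite{Rog}, \cite{CNW} and \cite{EO}, and we use the Banach algebra method of those papers. Sarig \cite{Sa} and Gou\"ezel \cite{Go} proved formulas like \eqref{sharp} for Markov maps with polynomial return times. Alves, Freitas, Luzzatto and Vaienti \cite{AFLV} passed from mixing rates to recurrence rates for non-uniformly expanding maps, with a loss in the exponent and assuming decay on a whole space of observables. In part (3) there is no loss and one pair suffices, and \eqref{leading} needs no assumption on the supports.

The next theorem shows that slow rates occur in Bruhat-Tits trees with $\widetilde F=0$, and that the threshold in part (2) cannot be lowered. Its first part answers Kwon's question.

\begin{thm}\label{examples} Let $q$ be a prime power, let $\cT$ be the Bruhat-Tits tree of $\PGL_2(\mathbb{F}_q(\!(t^{-1})\!))$ and let $\widetilde F=0$.
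\begin{enumerate}[(1)]
\item Let $w$ be subexponential, and suppose that $v_n=w_n-2w_{n+1}+w_{n+2}$ is eventually positive with $v_{n+1}\sim v_n$. There is a non-elementary $\Gamma<\PGL_2(\mathbb{F}_q[t])$ with finite Bowen-Margulis measure such that $\Cov_n(f,g)\asymp w_{kn}$ as $n\to\infty$, for all compactly supported H\"older $f,g$ with positive means.
\item There are a non-elementary $\Gamma<\PGL_2(\mathbb{F}_q[t])$ with the WSG property and a locally constant, compactly supported $f=g$ for which no expansion \eqref{expansion} holds with $\rho<e^{k(\delta_\infty-\delta)}$.
\end{enumerate}
\end{thm}

All three families of tails listed above satisfy the hypothesis of part (1). We now return to counting. Let $o$ be a vertex of degree at least $3$ in $\Tm$, let $X$ be the piece containing the geodesics with origin $o$, and put
$$\mathcal N_o(n)=\sum_{\gamma\in\Gamma\colon d(o,\gamma o)\le n}e^{\int_o^{\gamma o}\widetilde F}.$$

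\begin{coro}\label{counting} Suppose that $\delta>0$, and define the relative error $E_n$ by
$$\mathcal N_o(kn)=\frac{k\,\|\nu_o^-\|\|\nu_o^+\|}{(1-e^{-k\delta})\|m\|}\,e^{k\delta n}\,(1+E_n).$$
Then $E_n$ decays exponentially if and only if $(\Gamma,\widetilde F)$ has the WSG property. For subexponential $w$, we have $E_n=O(w_n)$ if and only if $T_n^B=O(w_n)$. If $T^B$ is subexponential, then $E_n\sim T_n^B$.
\end{coro}

\begin{coro}\label{lattices} Let $\Gamma$ be a lattice of the $(q+1)$-regular tree, $q\ge2$, and let $\widetilde F=0$. Then $\Gamma$ has the WSG property if and only if $q+1$ is isolated in the spectrum of the adjacency operator of the quotient graph of groups.
\end{coro}

Hence the lattices without spectral gap of Bekka and Lubotzky \cite{BL} are not exponentially mixing, contrary to Example 4.3 in the arXiv version of \cite{Kw}.

Section \ref{two} recalls Gibbs measures and sets up two algebras of sequences. Section \ref{three} constructs the Markov chain and proves a renewal formula for H\"older functions, without coding the quotient. Theorems \ref{main} and \ref{examples} are proved in Section \ref{four}, and the corollaries in Section \ref{five}.

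\section{Notation and preliminaries}\label{two}

\subsection{Gibbs measures on the space of geodesics}

We refer to \cite[Chapter 4]{BPP} for this subsection. An oriented edge $e$ has origin $\partial_0e$, terminus $\partial_1e$ and opposite $\overline e$. We write $e\to e'$ if $\partial_1e=\partial_0e'$ and $e'\ne\overline e$. Thus $S\cT$ is the space of sequences $(\xi_j)_{j\in\Z}$ with $\xi_j\to\xi_{j+1}$, and $\phi$ is induced by the shift. The origin of $\xi$ is $\xi(0)=\partial_0\xi_0$. The \emph{shadow} $\cO(e)\subset\partial_\infty\cT$ is the set of ends of the rays beginning with $e$.

The tree $\Tm$ is the union of the lines with both ends in the limit set $\Lambda_\Gamma$. Since $\Gamma$ is non-elementary, the pairs of fixed points of its hyperbolic elements are dense in $\Lambda_\Gamma\times\Lambda_\Gamma$.

Let $\int_x^y\widetilde F$ be the sum of $\widetilde F$ along the segment from $x$ to $y$. The critical exponent $\delta$ is the abscissa of convergence of $\sum_\gamma e^{\int_x^{\gamma x}(\widetilde F-s)}$. Put $\omega(e)=e^{\widetilde F(e)-\delta}$. The \emph{Patterson densities} $(\nu^\pm_x)_{x\in V\cT}$ are $\Gamma$-equivariant families of finite measures with support $\Lambda_\Gamma$ such that
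$$\nu^+_{\partial_0e}=\omega(e)\,\nu^+_{\partial_1e}\quad\text{and}\quad\nu^-_{\partial_0e}=\omega(\overline e)\,\nu^-_{\partial_1e}\qquad\text{on }\cO(e).$$
The functions $h^+(e)=\nu^+_{\partial_1e}(\cO(e))$ and $h^-(e)=\nu^-_{\partial_0e}(\cO(\overline e))$ are $\Gamma$-invariant. Both are positive exactly when $e\in E\Tm$. The Gibbs measure $\widetilde m$ on $S\cT$ is given on cylinders by
\begin{equation}\label{cylinder}
\widetilde m(\xi_i=e_i,\dots,\xi_j=e_j)=h^-(e_i)\,\omega(e_i)\cdots\omega(e_j)\,h^+(e_j).
\end{equation}
It induces a $\phi$-invariant measure $m$ on $\Gamma\backslash S\cT$, with support $\Gamma\backslash S\Tm$. For a $\Gamma$-invariant function $\psi\ge0$,
\begin{equation}\label{quotient}
\int\psi\,dm=\sum_{\Gamma e}\frac1{|\Gamma_e|}\int_{\{\xi_0=e\}}\psi\,d\widetilde m=\sum_{\Gamma x}\frac1{|\Gamma_x|}\int_{\{\xi(0)=x\}}\psi\,d\widetilde m.
\end{equation}
For $\widetilde F=0$ this is the Bowen-Margulis measure.

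\subsection{Two convolution algebras}

We identify $x\in\ell^1=\ell^1(\Z_{\ge0})$ with the series $x(z)=\sum x_nz^n$, so that \emph{a product of sequences always means their convolution}. Absolute values and inequalities are taken termwise. We set $x_n=0$ for $n<0$, and we denote the tail of $x$ by $\overline x_n=\sum_{j>n}x_j$. Then
$$\sum_{n\ge0}\overline x_nz^n=\frac{x(1)-x(z)}{1-z},\qquad\overline{xy}=x\,\overline y+y(1)\,\overline x.$$

Let $\cA_{\exp}$ be the algebra of exponentially decaying sequences. For a subexponential $w$, put $w_{-1}=1$ and
$$\|x\|_w=\sup_{n\ge-1}\overline{|x|}_n/w_n,\qquad\cA_w=\{x\in\ell^1\colon\|x\|_w<\infty\text{ and }x_n=o(w_n)\}.$$
This is a Banach space which contains $\cA_{\exp}$ and the law of $W$.

From now on $\cA$ stands for either $\cA_{\exp}$ or $\cA_w$. We call a sequence $c$ \emph{$\cA$-small} if $|c|\le\overline v$ for some non-negative $v\in\cA$. This means that $c$ decays exponentially in the first case, and that $c_n=O(w_n)$ in the second. Elements of $\cA$ are $\cA$-small, and $|x|\le y\in\cA$ implies $x\in\cA$.

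For $n\ge2M$ we have
\begin{equation}\label{split}
\overline{xy}_n=\sum_{i\le M}x_i\overline y_{n-i}+\sum_{j\le M}y_j\overline x_{n-j}+\sum_{i,j>M,\ i+j>n}x_iy_j.
\end{equation}
Applied to the law of $W$, this gives $\mathbb{P}(W,W'>M,\ W+W'>n)\sim2w_Mw_n$. In the last sum of \eqref{split}, each index runs over a half-line when the other is fixed. We can therefore compare $|x|$ and then $|y|$ with the law of $W$, and we get
\begin{equation}\label{rest}
\sum_{i,j>M,\ i+j>n}|x_iy_j|\le3w_Mw_n\|x\|_w\|y\|_w\qquad(n\ge n_M),
\end{equation}
where $n_M$ depends only on $M$ and $w$. The following lemma is a variant of Kesten's bound and of the results of \cite{CNW}.

\begin{lem}\label{algebra} The space $\cA$ is an algebra with the following properties.
\begin{enumerate}[(i)]
\item Let $x^{(1)},\dots,x^{(r)}\in\cA$, and let $H$ be a power series which converges absolutely at a point $(R_1,\dots,R_r)$ with $R_i>\|x^{(i)}\|_1$. Then $H(x^{(1)},\dots,x^{(r)})\in\cA$.
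\item If $x\in\cA$ has no zero in the closed unit disc, then $x^{-1}\in\cA$.
\item If $x\in\ell^1$ is non-negative and non-increasing, and $\overline x$ is $\cA$-small, then $x\in\cA$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\cA_{\exp}$, (iii) is clear, and (i) holds because the algebra norms $\sum|x_n|R^n$ tend to $\|x\|_1$ as $R\downarrow1$.

Let $x,y\in\cA_w$. The comparison above gives $\overline{|xy|}_n\le\|x\|_w\|y\|_w\mathbb{P}(W+W'>n)$, so $\|xy\|_w\le C\|x\|_w\|y\|_w$. In $(xy)_{n+1}$, the terms with an index at most $M$ are $o(w_n)$ and the others are bounded by \eqref{rest}. Since $w_M\to0$, we get $xy\in\cA_w$.

For large $n$ we have $w_{n-M}\le(1+w_M)w_n$. Use \eqref{split} and \eqref{rest} for large $n$, and $\overline{|xy|}_n\le\|x\|_1\|y\|_1$ for the other $n$. This gives
$$\|xy\|_w\le\big((1+w_M)\|x\|_1+3w_M\|x\|_w\big)\|y\|_w+C_{M,x}\|y\|_1.$$
Taking $y=x^j$ and letting $M\to\infty$, we find $\limsup_j\|x^j\|_w^{1/j}\le\|x\|_1$. This proves (i). For (iii), note that $x_n\le\overline x_{n-M}/M$, so that $\limsup x_n/w_n\le\|x\|_w/M$ for every $M$.

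In both cases (ii) follows from (i). By Wiener's lemma $x^{-1}\in\ell^1$, so there is a polynomial $u$ with $\|1-ux\|_1<1$, and then $x^{-1}=u\sum_j(1-ux)^j$.
\end{proof}

\section{From the geodesic translation map to a Markov chain}\label{three}

\subsection{The chain of edges}

Let $Z_j(\xi)=\Gamma\xi_j\in\cS$. For full groups this process codes the geodesic translation map (\cite{BM}, \cite{Kw}). In general it is only a factor, but the following lemma is all we need. Finiteness of $m$ is not used in this subsection.

\begin{lem}\label{markov} Let $u,v$ be bounded $\Gamma$-invariant Borel functions. Suppose that $u$ depends only on $(\xi_j)_{j\le i}$ and $v$ only on $(\xi_j)_{j\ge i}$. Then $u$ and $v$ are independent conditionally on $Z_i=s$, for each $s\in\cS$. In particular $(Z_j)$ is a Markov chain, with
\begin{equation}\label{transition}
P(\Gamma e,s')=\sum_{e'\in s',\ e\to e'}\frac{\omega(e')h^+(e')}{h^+(e)}.
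\end{equation}
This chain is irreducible and has period $k$.
\end{lem}

\begin{proof}
We may take $i=0$. By \eqref{quotient}, conditioning an invariant function on $Z_0=\Gamma e$ amounts to averaging it over $\{\xi_0=e\}$ with respect to $\widetilde m$. By \eqref{cylinder}, on this set $\widetilde m$ is the product of a measure on pasts and a measure on futures. This gives the independence and \eqref{transition}.

Given $e,e'\in E\Tm$, choose a hyperbolic $\gamma\in\Gamma$ with attracting point in $\cO(e)$ and repelling point in $\cO(\overline{e'})$. For large $n$, the element $\gamma^n$ maps $e'$ and the half-tree in front of it into the half-tree in front of $e$. So a geodesic path leads from $e$ to $\gamma^ne'$, and the chain is irreducible. A geodesic path $(e_0,\dots,e_n)$ with $n\ge1$ and $e_n=\gamma e_0$ exists exactly when $\gamma$ is hyperbolic with translation length $n$. Hence the period is $k$.
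\end{proof}

The pieces in the introduction are the sets on which $Z_0$ lies in a given cyclic class, so $X=\{Z_0\in\cS_0\}$. Suppose that $o$ has degree at least $3$ in $\Tm$. Any two edges leaving $o$ have a common predecessor, so they lie in the same class, which we number $0$. An edge whose origin is at distance $d$ from $o$ then has class $\pm d$ modulo $k$. Thus the space $\Gamma\backslash S_o^k\cT=\Gamma\backslash\{\xi\colon d(\xi(0),o)\in k\Z\}$ of \cite{Kw} is one of the pieces, up to a null set.

Each state has finitely many successors and predecessors. A function on $X$ has compact support exactly when it vanishes outside $\{Z_0\in B\}$ for some finite $B$.

\subsection{Hitting times and the WSG property}

Under $\mu$, the process $Y_j=Z_{kj}$ is an irreducible aperiodic chain on $\cS_0$. It has transition matrix $Q=P^k$ and stationary probability $\pi(s)=\mu(Y_0=s)$, so it is positive recurrent. For finite non-empty $B\subset\cS_0$, stationarity gives
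\begin{equation}\label{p}
p_n^B:=\mu(\tau_B=n)=T^B_{n-1}-T^B_n=\mu(Y_0\in B,\ Y_1,\dots,Y_n\notin B),
\end{equation}
where $T^B_n=1$ for $n<0$. Hence $p^B$ is a non-increasing probability sequence with tail $T^B$. We write $\tau_s$, $p^s$, $T^s$ when $B=\{s\}$.

For $s,s'\in B$, let $R_n(s,s')$ be the probability that $Y$, started at $s$, first returns to $B$ at time $n\ge1$ and does so at $s'$. Then
\begin{equation}\label{green}
R_n(s,s')\le p^B_{n-1}/\pi(s),\qquad G(z):=\sum_{n\ge0}Q^n|_{B\times B}\,z^n=(I-R(z))^{-1}.
\end{equation}
For $B=\{s\}$, \eqref{p} gives $(1-z)p^s(z)=\pi(s)(1-R(z))$. By aperiodicity, and since $p^s(1)=1$, the function $p^s$ has no zero in the closed unit disc.

\begin{lem}\label{wsg} Put $\rho_B=\limsup_n(T^B_n)^{1/n}$. Then $\inf_{B\subset\cS_0}\rho_B=e^{k(\delta_\infty-\delta)}$. Moreover, the WSG property holds if and only if $\delta_\infty<\delta$.
\end{lem}

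\begin{proof}
For finite non-empty $B\subset\cS$, let $u_B(n)=m(Z_0,\dots,Z_n\notin B)$. By stationarity and \eqref{transition},
\begin{equation}\label{second}
u_B(n-2)-2u_B(n-1)+u_B(n)=m(Z_0,Z_n\in B,\ Z_1,\dots,Z_{n-1}\notin B)\asymp e^{-\delta n}\Sigma_B(n).
\end{equation}
Since $u_B(n)\to0$, it follows that $\limsup u_B(n)^{1/n}=e^{\delta_B-\delta}$. If $B\subset\cS_0$, the same argument for $Y$ gives $\rho_B=e^{k(\delta_B-\delta)}$. For general $B$, let $B'\subset\cS_0$ be the finite set of states from which $Z$ can reach $B$ in fewer than $k$ steps. Then $u_{B'}(n)\le u_B(n-k)$, so $\delta_{B'}\le\delta_B$. This proves the first claim.

Let $\sigma$ be the first time $j\ge0$ with $Z_j\in B$. If $PV\le\rho V$ outside $B$, then $\mathbb{P}_s(\sigma=n)\le\rho^nV(s)/\min_BV$ by induction on $n$. As $B$ has finitely many successors, \eqref{second} is $O(\rho^n)$, and so $\delta_B<\delta$. Conversely, if $e^{\delta_B-\delta}<\rho<1$, then $V(s)=\mathbb{E}_s\rho^{-\sigma}$ is finite and satisfies $PV=\rho V$ outside $B$.
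\end{proof}

\begin{lem}\label{change} Let $s\in\cS_0$, let $B\subset\cS_0$ be finite and non-empty, and put $p=p^s$.
\begin{enumerate}[(i)]
\item $\mu(Y_0\in B,\ \tau_s>n)+\mu(Y_n\in B,\ \tau_s>n)\le Cp_n$, and $\mu(\tau_B\le n<\tau_s)\le C(p^2)_n$.
\item $p^B\in\cA$ if and only if $p\in\cA$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $s'\ne s$. Take a shortest path from $s$ to $s'$, with length $l$ and probability $c>0$. By \eqref{p}, $p_n\ge p_{n+l}\ge\pi(s)c\,\mathbb{P}_{s'}(\tau_s>n)$. A shortest path from $s'$ to $s$, with length $l'$ and probability $c'$, gives $p_n\ge p_{n+l'}\ge c'\mu(Y_n=s',\ \tau_s>n)$. This proves the first bound. The Markov property then gives $\mu(Y_j=s',\ \tau_s>n)\le Cp_jp_{n-j}$, which we sum over $j\le n$ and $s'\in B$.

(ii) Suppose first that $s\in B$. If $p\in\cA$, then $p^B\in\cA$ by Lemma \ref{algebra}(iii), because $T^B\le T^s$. Conversely let $p^B\in\cA$, and let $R'$ be the matrix $R$ with its column $s$ replaced by zero. Its entries lie in $\cA$ by \eqref{green}. Decompose a path from $s$ which does not return to $s$ at its last visit to $B$. This shows that
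$$p\le C\,p^B\sum_{j\ge0}\sum_{s'\in B}(R')^j(s,s').$$
By recurrence $R'(1)^j\to0$. So for some $J$, the sum $y$ of all entries of $(R')^J$ has $\|y\|_1<1$. Each entry of $(R')^{Ji}$ is at most $y^i$, and $\sum_iy^i\in\cA$ by Lemma \ref{algebra}(i). Hence $p\in\cA$.

If $s\notin B$, choose $s'\in B$ and apply this case along the sequence of sets $B$, $\{s'\}$, $\{s,s'\}$, $\{s\}$.
\end{proof}

\subsection{Correlations in terms of the chain}

Fix $\theta$ and put $\varepsilon_n=(n+1)\theta^n$. The next proposition adapts the first-entrance, last-exit decomposition to functions which need not be measurable with respect to the chain.

\begin{prop}[Renewal formula]\label{renewal} Let $B\subset\cS_0$ be finite and non-empty, and put $p=p^B$. For $f,g\in\cH_\theta$ and $s\in B$ there are sequences $a^s$ and $b^s$, linear in $f$ and in $g$ respectively, such that
\begin{equation}\label{formula}
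\sum_{n\ge0}z^n\int f\cdot(g\circ\Phi^n)\,d\mu=D(z)+\sum_{s,s'\in B}a^s(z)\,\frac{G(z)(s,s')}{\pi(s')}\,b^{s'}(z).
\end{equation}
Here $\sum_sa^s(1)=\mu(f)$ and $\sum_sb^s(1)=\mu(g)$, and
\begin{gather}
|a^s|\le C\|f\|_\theta\,\varepsilon p,\qquad|b^s|\le C\|g\|_\theta\,\varepsilon p,\label{ab}\\
\Big|D_n-\int_{\{\tau_B>n\}}f\cdot(g\circ\Phi^n)\,d\mu\Big|\le C\|f\|_\theta\|g\|_\theta\,(\varepsilon p)_n.\label{D}
\end{gather}
If $B=\{s\}$ and $f,g$ have compact support, then also
\begin{equation}\label{compact}
\overline{|a^s|}+\overline{|b^s|}+|D|\le C_{f,g}\,\varepsilon p.
\end{equation}
\end{prop}

\begin{proof}
Let $f^{(r)}(\xi)$ be the $\widetilde m$-average of $f$ over the geodesics which agree with $\xi$ for $|j|\le kr$. Put $f_0=f^{(0)}$ and $f_r=f^{(r)}-f^{(r-1)}$. These functions are $\Gamma$-invariant, $f=\sum_rf_r$, and $|f_r|\le\theta^{r-1}\|f\|_\theta$. Decompose $g$ in the same way.

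Let $N[i,j]$ be the event that $Y_l\notin B$ for all $i\le l\le j$. It is all of $X$ when $j<i$, and it always has measure $T^B_{j-i}$. For $i\ge r$, define
$$a_i^{s,r}=\int_{N[r,i-1]\cap\{Y_i=s\}}f_r\,d\mu,\qquad b_i^{s,r}=\int_{N[-i+1,-r]\cap\{Y_{-i}=s\}}g_r\,d\mu,$$
and let both be zero for $i<r$. Put $a^s=\sum_ra^{s,r}$ and $b^s=\sum_rb^{s,r}$. Both domains of integration have measure at most $p_{i-r}$, which gives \eqref{ab}. By recurrence they partition $X$ up to a null set as $i$ and $s$ vary, which gives the values at $z=1$.

Fix $r,r'\ge0$. Outside $N[r,n-r']$, let $i$ and $n-j$ be the first and last times in $[r,n-r']$ at which $Y$ is in $B$. Lemma \ref{markov}, applied at the times $ki$ and $k(n-j)$, gives
$$\int f_r\cdot(g_{r'}\circ\Phi^n)\,d\mu=\int_{N[r,n-r']}f_r\cdot(g_{r'}\circ\Phi^n)\,d\mu+\sum_{s,s'\in B}\ \sum_{i+j\le n}a_i^{s,r}\,\frac{Q^{n-i-j}(s,s')}{\pi(s')}\,b_j^{s',r'}.$$
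This also holds for $n<r+r'$, when the last sum vanishes. Summing over $r$ and $r'$ gives \eqref{formula}, where $D_n$ is the sum of the first terms on the right. Now
\begin{equation}\label{window}
\mu\big(N[r,n-r']\setminus N[0,n]\big)=T^B_{n-r-r'}-T^B_n=\sum_{0\le l<r+r'}p_{n-l},
\end{equation}
and $\sum_{r+r'>l}\theta^{r+r'}\le C\varepsilon_l$. This proves \eqref{D}.

Finally, let $B=\{s\}$, and let $f$ and $g$ vanish outside $\{Y_0\in B'\}$ with $B'$ finite. Then so do all $f_r$ and $g_r$. By \eqref{window} and Lemma \ref{change}(i),
$$\overline{|a^s|}_n\le C\sum_r\theta^r\mu\big(\{Y_0\in B'\}\cap N[r,n]\big)\le C\sum_r\theta^r\Big(p_n+\sum_{0\le l<r}p_{n-l}\Big)\le C(\varepsilon p)_n.$$
The same argument with $\{Y_n\in B'\}\cap N[0,n-r]$ bounds $\overline{|b^s|}$. The bound for $D$ follows from \eqref{D} and Lemma \ref{change}(i).
\end{proof}

For $B=\{s\}$ we drop the superscripts. Since $G(z)=\pi(s)/((1-z)p(z))$, the sequence $c_n=\Cov_n(f,g)$ and the number $\alpha=\mu(f)\mu(g)$ satisfy
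$$c=D+\frac{abp^{-1}-\alpha}{1-z}.$$
We will use this identity in two forms:
\begin{equation}\label{two forms}
c=D-\overline{abp^{-1}},\qquad\qquad\alpha T=pc-pD+\overline{ab}.
\end{equation}

\section{Rate of decay of the correlation function}\label{four}

\subsection{From recurrence to mixing and back}

In the next two propositions we fix $s\in\cS_0$ and write $p=p^s$ and $T=T^s$.

\begin{prop}\label{forward} Suppose that $p\in\cA$. For each $\theta$, the supremum of $|\Cov_n(f,g)|$ over $\|f\|_\theta,\|g\|_\theta\le1$ is an $\cA$-small sequence. If $\cA=\cA_w$, then \eqref{leading} holds for every $B$, and for compactly supported H\"older $f,g$ we have
\begin{equation}\label{local}
\Cov_n(f,g)=\mu(f)\mu(g)\,T_n^B+o(w_n).
\end{equation}
\end{prop}

\begin{proof}
Subtracting the means and rescaling, we may assume that $\mu(f)=\mu(g)=0$ and that both norms are at most $1$. Put $x=a$ and $y=bp^{-1}$. By \eqref{ab} and Lemma \ref{algebra}(ii), $|x|$ and $|y|$ are bounded by one element of $\cA$ which is independent of $f$ and $g$. Since $c=D-\overline{xy}$ and $|D|\le T+C\varepsilon p$, the first claim follows.

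Let $\cA=\cA_w$. Because $x(1)=0$, for fixed $M$ we have
$$\Big|\sum_{i\le M}x_i\overline y_{n-i}\Big|\le|\overline x_M|\,|\overline y_n|+\|x\|_1\sum_{n-M<j\le n}|y_j|\le\big(Cw_M+o(1)\big)w_n.$$
Because $y(1)=0$, the same holds with $x$ and $y$ exchanged. Insert these bounds and \eqref{rest} into \eqref{split}, and let $M\to\infty$. We get $\overline{xy}_n=o(w_n)$, uniformly in $f$ and $g$. Also $(\varepsilon p)_n=o(w_n)$, so \eqref{D} gives \eqref{leading} for $B=\{s\}$.

Let $B$ be arbitrary, choose $s'\in B$ and put $B'=B\cup\{s\}$. By Lemma \ref{change}, the squares of $p^s$ and $p^{s'}$ lie in $\cA_w$, so both $\{\tau_s>n\}$ and $\{\tau_{s'}>n\}$ differ from $\{\tau_{B'}>n\}$ by a set of measure $o(w_n)$. The set $\{\tau_B>n\}$ lies between the last two. This proves \eqref{leading} for $B$, and shows that $T^B_n=T_n+o(w_n)$.

For \eqref{local}, expand the product in \eqref{leading} with $B=\{s\}$. One term is $\mu(f)\mu(g)T_n$. The other three are $O(p_n)=o(w_n)$ by Lemma \ref{change}(i).
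\end{proof}

The converse is the main step. The second identity in \eqref{two forms} bounds $T$ by expressions which involve $p$ again, and at this stage nothing is known about the decay of $p$. Averaging over a long window of times turns the bound into a comparison with a subcritical branching process.

\begin{prop}\label{backward} Let $f,g$ be compactly supported H\"older functions with $\mu(f)\mu(g)\ne0$. If $c_n=\Cov_n(f,g)$ is $\cA$-small, then $p\in\cA$.
\end{prop}

\begin{proof}
Rescale $f$ so that $\alpha=1$, and let $\kappa=\varepsilon^2/\|\varepsilon^2\|_1$. This is a positive probability sequence in $\cA_{\exp}$. By \eqref{ab} and \eqref{compact},
$$|pD|+|\overline{ab}|\le p\,|D|+|a|\,\overline{|b|}+\|b\|_1\overline{|a|}\le C\kappa p^2.$$
Here we used that $x\le\varepsilon x$ and $x\le px/p_0$ for every $x\ge0$.

Let $|c|\le\overline v$ with $0\le v\in\cA$. Write $v=v'+y$, where $v'\ge0$ has finite support, $y\ge0$ and $\|y\|_1\le1/8$. Then $p\,\overline{v'}\le C\kappa p^2$ and $p\,\overline y\le\overline{yp}$. So \eqref{two forms} gives a constant $C_0$ with
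$$T_n\le\overline{yp}_n+C_0(\kappa p^2)_n\qquad(n\ge0).$$
Fix a positive integer $L\ge8C_0$. For $n\ge L$, average this inequality over the indices $n-L+1,\dots,n$. Tails of non-negative sequences are non-increasing, so
\begin{equation}\label{averaged}
T_n\le\overline{yp}_{n-L}+\tfrac18\,\overline{\kappa p^2}_{n-L}\qquad(n\ge L).
\end{equation}

For non-negative $x,x'\in\ell^1$, write $x\preceq x'$ if $\overline x_n\le\overline{x'}_n$ for all $n\ge-1$. This order is preserved by sums, by convolution with non-negative sequences and by limits in $\ell^1$. Hence the map
$$\Psi(x)=z^L\big(1+yx+\tfrac18\kappa x^2\big)$$
is increasing for $\preceq$. We have $p\preceq\Psi(p)$: for $n\ge L$ this is \eqref{averaged}, and for $n<L$ the tail of $z^L$ is already $1$.

The map $\Psi$ preserves $\{x\ge0\colon\|x\|_1\le2\}$ and contracts the $\ell^1$ distance there by the factor $5/8$. Let $x_*$ be its fixed point. Then $p\preceq\lim_i\Psi^{\circ i}(p)=x_*$.

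It remains to see that $x_*\in\cA$. Define polynomials in three variables by
$$H_0=0,\qquad H_{i+1}=u_1\big(1+u_2H_i+\tfrac18u_3H_i^2\big).$$
Their coefficients are non-negative and increase with $i$. At the point $(1.05,\,0.15,\,1.05)$ we have $H_i\le2$ by induction, since $1.05\,(1+0.3+0.525)<2$. So the $H_i$ increase to a power series $H$ which converges at that point. Therefore
$$x_*=\lim_i\Psi^{\circ i}(0)=H(z^L,y,\kappa)\in\cA$$
by Lemma \ref{algebra}(i). Thus $T\le\overline{x_*}$ is $\cA$-small, and $p\in\cA$ by Lemma \ref{algebra}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Parts (1) and (3).} By Lemmas \ref{algebra}(iii) and \ref{change}(ii), $T^B$ is $\cA$-small if and only if $p^s\in\cA$. This condition is therefore independent of $B$. It gives the uniform bound on correlations by Proposition \ref{forward}. The uniform bound applies to the pair $f=g=\one_{\{Y_0=s\}}$, and the bound for any one admissible pair gives back $p^s\in\cA$ by Proposition \ref{backward}. With $\cA=\cA_w$ this proves (3), formula \eqref{leading} being part of Proposition \ref{forward}. With $\cA=\cA_{\exp}$ it proves that (c), (d) and (e) of (1) are equivalent. Lemma \ref{wsg} adds (a) and (b).

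\emph{Part (2).} By Lemma \ref{wsg} we can choose $B\subset\cS_0$ with $\rho_0:=\max\{\theta,\rho_B\}<\rho$. By \eqref{green}, \eqref{ab} and \eqref{D}, the functions $R$, $a^s$, $b^s$ and $D$ are holomorphic for $|z|<1/\rho_0$. On compact subsets, the last three are bounded by constant multiples of $\|f\|_\theta$, $\|g\|_\theta$ and $\|f\|_\theta\|g\|_\theta$ respectively. Since $R(0)=0$, the matrix $G=(I-R)^{-1}$ is meromorphic in the same disc.

The Taylor coefficients of $G(z)(s,s')-\pi(s')/(1-z)$ tend to zero, so this function has no pole with $|z|\le1$. By \eqref{formula}, the series $\sum_n\Cov_n(f,g)z^n$ is therefore meromorphic for $|z|<1/\rho_0$. Its singularity at $1$ is removable, and its poles are among the poles of $G$ with $|z|>1$.

Choose $\rho'\in(\rho_0,\rho)$ so that $G$ has no pole with $1/\rho<|z|\le1/\rho'$. Move the contour in Cauchy's formula for the $n$th coefficient to $|z|=1/\rho'$. The residues at the poles $1/\lambda_i$ give the sum in \eqref{expansion}, and the remaining integral is $O(\rho^n\|f\|_\theta\|g\|_\theta)$.

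\emph{Part (4).} If $T^B$ is subexponential, apply \eqref{local} with $w=T^B$. Conversely, assume \eqref{sharp}, and write $T=T^B$ and $p=p^B$. Since $\Cov_n(f,g\circ\Phi)=\Cov_{n+1}(f,g)$, we have $T_{n+1}\sim T_n$. Hence $p_{n-l}=o(T_n)$ for each fixed $l$.

Fix $s\in B$. For $s'\in B$, \eqref{sharp} gives $c_n(s'):=Q^n(s',s)/\pi(s)-1\sim T_n$. Decompose the event $\{Y_n=s\}$ at the first visit to $B$ and divide by $\pi(s)$. This gives
$$T_n=\sum_{j\le n}\sum_{s'\in B}\mu(\tau_B=j,\ Y_j=s')\,c_{n-j}(s').$$
The terms with $n-j$ bounded contribute $o(T_n)$, both here and in $(pT)_n=\sum_jp_jT_{n-j}$. It follows that $(pT)_n\sim T_n$. So $\overline{p^2}_n=T_n+(pT)_n\sim2T_n$, and $T$ is subexponential.
\end{proof}

\begin{remark}\label{continuous} No rate holds for all of $C_c(X)$. Suppose that $\Cov_n(f,g)=O(r_n)$ for all $f,g\in C_c(X)$, where $r_n\to0$. Let $K$ be a compact open set with $0<\mu(K)<1$. By the uniform boundedness principle, the norms of the forms $\Cov_n$ on $C(K)\times C(K)$ tend to zero. However,
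$$\Cov_n(\one_{K\cap\Phi^{-n}K},\one_K)=\mu(K\cap\Phi^{-n}K)(1-\mu(K))\longrightarrow\mu(K)^2(1-\mu(K))>0.$$
\end{remark}

\subsection{Examples of $\Gamma<\PGL_2(\mathbb{F}_q[t])$ with prescribed rate}

Our examples are free products with a carefully chosen parabolic factor. This idea comes from the work of Dal'bo, Otal and Peign\'e \cite{DOP} on manifolds. In their setting one changes the metric in a cusp. Here the tree is fixed, and we prescribe the degrees of the translations in the parabolic group.

We view the vertices of $\cT$ as the closed balls of $\mathbb{F}_q(\!(t^{-1})\!)$. Let $o_n$ be the ball of radius $q^n$ about $0$. The involution $\sigma\colon x\mapsto1/x$ sends $o_n$ to $o_{-n}$. For an infinite set $I=\{i_1<i_2<\cdots\}$ of positive integers, let $U_I$ be the group of translations $u_a\colon x\mapsto x+a$ with $a$ in the $\mathbb{F}_q$-span of $\{t^i\colon i\in I\}$. Define
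$$\Gamma_I=\langle\sigma,U_I\rangle,\qquad N_I(\zeta)=\sum_{u_a\in U_I,\ a\ne0}\zeta^{\deg a}=(1-q^{-1})\sum_{j\ge1}q^j\zeta^{i_j}.$$
Let $e$ be the edge from $o_0$ to $o_1$, and let $s=\Gamma_Ie$.

\begin{lem}\label{free} Suppose that $N_I(\zeta_0)=1$ for some $\zeta_0>0$. Then $\Gamma_I$ is non-elementary, $e^{-2\delta}=\zeta_0$ and $k=2\gcd I$. The first return time of $Z$ to $s$ equals $2i_j$ with probability $(1-q^{-1})q^j\zeta_0^{i_j}$. The measure $m$ is finite if this return time has finite mean.
\end{lem}

\begin{proof}
Let $\mathcal C$ be the union of the $U_I$-translates of the ray $o_0,o_1,\dots$. It is a subtree whose leaves $u_ao_0$ are permuted simply transitively by $U_I$, and $d(o_0,u_ao_0)=2\deg a$ for $a\ne0$.

Glue copies of $\mathcal C$ in pairs at their leaves, following the Bass-Serre tree of $\langle\sigma\rangle*U_I$. The resulting tree maps equivariantly to $\cT$. The map is locally injective because $\sigma e\ne e$, so it is an embedding. Thus $\Gamma_I=\langle\sigma\rangle*U_I$, and the image is an invariant subtree in which $o_0$ has degree $2$. The segment $[o_0,u_ao_0]$ lies on the axis of $u_a\sigma$, and the translates of these segments cover the image. So the image is $\Tm$, and $\Gamma_I$ is non-elementary.

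A geodesic path in $\Tm$ which starts with $e$ can return to the orbit of $e$ only by reaching a leaf $u_ao_0$ with $a\ne0$ and continuing along $u_a\sigma e$. Counting successive returns gives
$$\sum_{\gamma\in\Gamma_I}\zeta^{d(o_0,\gamma o_0)/2}=2+4\sum_{l\ge1}N_I(\zeta)^l,$$
so $e^{-2\delta}=\zeta_0$. By \eqref{transition}, the return through $u_ao_0$ has probability $\zeta_0^{\deg a}$. This gives the law of the return time and the period. These probabilities add up to $1$, so the chain is recurrent. By Kac's formula, $\|m\|$ is $m(Z_0=s)$ times the mean return time.
\end{proof}

The pieces are conjugate under $\phi$, so we may choose $X$ with $s\in\cS_0$.

\begin{proof}[Proof of Theorem \ref{examples}]
(1) We construct a set $I$ with bounded gaps such that
\begin{equation}\label{goal}
N_I(q^{-1/3})=1\qquad\text{and}\qquad q^{j-i_j/3}\asymp v_{2i_j}.
\end{equation}
We first solve the problem with real exponents. Fix $0<\eta\le1/12$ with $\sum_{l\ge1}q^{-4\eta l}\ge q^{1/3}$. For a large integer $i_*\ge9$, let $\psi=0$ on $[0,i_*]$, let $\psi(i)=\log_q(v_{2i_*}/v_{2i})$ for integers $i\ge i_*$, and interpolate linearly. Since $v_{n+1}\sim v_n$, we can arrange that $|\psi'|\le\eta$. The function $x/3-\psi(x)$ then has an inverse $\chi$ on $[0,\infty)$ with slopes in $[2,4]$.

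For $c\ge0$, put $x_j=\chi(j+c)$ and
$$S(c)=(1-q^{-1})\sum_{j\ge1}q^{j-x_j/3}=(1-q^{-1})\,q^{-c}\sum_{j\ge1}q^{-\psi(x_j)}.$$
The last series converges uniformly in $c$ and is bounded, because $v$ is summable and the $x_j\ge2j$ are $2$-separated. So $S$ is continuous and tends to $0$. Its first three terms show that $S(0)>1$. Fix $c$ with $S(c)=1$.

Next we round. Taking $i_j=\lfloor x_j\rfloor+1$ for all $j$ makes $N_I(q^{-1/3})<1$, while taking $i_j=\lfloor x_j\rfloor$ for all $j$ makes it at least $1$. Switching the $j$th exponent from the first choice to the second adds
$$d_j=(1-q^{-1})(1-q^{-1/3})\,q^{j-\lfloor x_j\rfloor/3}.$$
We have $d_{j+l}\ge q^{-1/3-4\eta l}d_j$, so $d_j\le\sum_{l>j}d_l$ for every $j$. Under this condition the greedy algorithm writes every number in $[0,\sum_jd_j]$ as a subsum of the $d_j$. Some choice of roundings therefore gives $N_I(q^{-1/3})=1$. It satisfies $1\le i_{j+1}-i_j\le5$ and \eqref{goal}.

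Since $w_n=\sum_{l\ge n}(l-n+1)v_l$ is finite, the return time in Lemma \ref{free} has finite mean, and $m$ is finite. By \eqref{p} and \eqref{goal}, and because the gaps are bounded,
$$T_n^s\asymp\sum_j\big(2i_j-k(n+1)\big)_+\,v_{2i_j}\asymp w_{kn}.$$
The sequence $(w_{kn})$ is the tail of $\lceil W/k\rceil$, and it is subexponential because $W\le k\lceil W/k\rceil<W+k$. Now \eqref{local} gives the result.

(2) Let $i_j=2j+1$ if $j\in\{1,2,4,8,\dots\}$, and let $i_j=2j$ otherwise. Then
$$N_I(\zeta)=(1-q^{-1})\Big(\frac{q\zeta^2}{1-q\zeta^2}+(\zeta-1)\sum_{l\ge0}(q\zeta^2)^{2^l}\Big).$$
By Hadamard's gap theorem, the circle $|\zeta|=q^{-1/2}$ is a natural boundary. The defining series of $N_I$ diverges at $q^{-1/2}$, so $N_I(\zeta_0)=1$ for some $\zeta_0<q^{-1/2}$. By Lemma \ref{free}, $m$ is finite, $k=2$ and $\rho_{\{s\}}=q^{1/2}\zeta_0<1$. So WSG holds.

For $f=g=\one_{\{Y_0=s\}}$ we have
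$$\sum_{n\ge0}\Cov_n(f,g)z^n=\frac{\pi(s)}{1-N_I(\zeta_0z)}-\frac{\pi(s)^2}{1-z}.$$
An expansion \eqref{expansion} continues this function meromorphically to $|z|<1/\rho$, so none exists with $\rho<\rho_{\{s\}}$. By Lemma \ref{wsg}, $e^{2(\delta_\infty-\delta)}\le\rho_{\{s\}}$, which proves the claim. In fact equality holds, by Theorem \ref{main}(2) with $\theta$ small, and so $\delta_\infty=\frac14\log q$.
\end{proof}

\section{Counting of orbit points and spectral gap of lattices}\label{five}

\subsection{The error term in the counting function}

On a tree, the weighted number of orbit points on a sphere is exactly a correlation. This lets us pass between counting and mixing in both directions.

\begin{proof}[Proof of Corollary \ref{counting}]
Define locally constant, compactly supported functions on $X$ by
$$f(\xi)=\frac{|\Gamma_o|}{h^-(\xi_0)}\one_{\{\xi(0)\in\Gamma o\}},\qquad g(\xi)=\frac{|\Gamma_o|}{h^+(\xi_{-1})}\one_{\{\xi(0)\in\Gamma o\}}.$$
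By \eqref{cylinder} and \eqref{quotient}, $\int f\,dm=\sum_{\partial_0e=o}\omega(e)h^+(e)=\|\nu_o^+\|$, and likewise $\int g\,dm=\|\nu_o^-\|$. For $n\ge1$ the same formulas give
$$\int f\cdot(g\circ\Phi^n)\,dm=e^{-k\delta n}\sum_{d(o,\gamma o)=kn}e^{\int_o^{\gamma o}\widetilde F}.$$
Put $\beta_n=\Cov_n(f,g)/(\mu(f)\mu(g))$. Since $m(X)=\|m\|/k$, we obtain
\begin{equation}\label{sphere}
\sum_{d(o,\gamma o)=kn}e^{\int_o^{\gamma o}\widetilde F}=\frac{k\,\|\nu_o^-\|\|\nu_o^+\|}{\|m\|}\,e^{k\delta n}(1+\beta_n).
\end{equation}
All distances $d(o,\gamma o)$ lie in $k\Z$. With $r=e^{-k\delta}<1$, it follows that
$$E_n=(1-r)\sum_{j=1}^nr^{n-j}\beta_j+O(r^n),\qquad(1-r)\beta_n=E_n-rE_{n-1}.$$
So $E$ is $\cA$-small if and only if $\beta$ is. The first two claims now follow from parts (1) and (3) of Theorem \ref{main}. If $T^B$ is subexponential, then $\beta_n\sim T^B_n$ by part (4). Since $T^B_{n+1}\sim T^B_n$, dominated convergence gives $E_n\sim T_n^B$.
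\end{proof}

\subsection{Lattices of regular trees}

Let $\Gamma$ be a lattice of the $(q+1)$-regular tree, and let $\widetilde F=0$. Then $\Tm=\cT$, $\delta=\log q$ and $m$ is finite \cite[Proposition 4.16]{BPP}. Give each vertex $\Gamma x$ of the quotient the mass $|\Gamma_x|^{-1}$. The adjacency operator $A$ sums an invariant function over the neighbours of a vertex of $\cT$. It is self-adjoint on $\ell^2(\Gamma\backslash V\cT)$ with norm $q+1$, and $q+1$ is a simple eigenvalue.

\begin{proof}[Proof of Corollary \ref{lattices}]
Let $A_n$ be the operator which sums over the sphere of radius $n$. The relations $A_2=A^2-(q+1)$ and $A_{n+1}=AA_n-qA_{n-1}$ for $n\ge2$ give, for every vertex $o$ and small $\zeta$,
\begin{equation}\label{resolvent}
\mathcal P_o(\zeta):=\sum_{\gamma\in\Gamma}\zeta^{d(o,\gamma o)}=|\Gamma_o|^2\,\frac{1-\zeta^2}{\zeta}\,\big\langle(\lambda-A)^{-1}\one_{\Gamma o},\one_{\Gamma o}\big\rangle,\qquad\lambda=q\zeta+\zeta^{-1}.
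\end{equation}
On $0<|\zeta|<q^{-1/2}$, the map $\zeta\mapsto\lambda$ is injective and takes real values only at real points. It sends $\pm1/q$ to $\pm(q+1)$.

Assume WSG. The rate in Theorem \ref{main}(1)(d) does not depend on the observables. By \eqref{sphere}, there is therefore an $r\in(q^{-1},q^{-1/2})$, independent of $o$, such that $\mathcal P_o$ is holomorphic for $|\zeta|<r$ except where $(q\zeta)^k=1$. By \eqref{resolvent} and Stieltjes inversion, the spectral measure of $\one_{\Gamma o}$ vanishes on the interval $(qr+r^{-1},q+1)$. These vectors span a dense subspace, so $q+1$ is isolated in the spectrum.

Conversely, assume that $q+1$ is isolated. Then $-(q+1)$ is not in the essential spectrum. Otherwise there would be unit vectors $\psi_n$ tending weakly to $0$ with $\langle A\psi_n,\psi_n\rangle\to-(q+1)$. The vectors $|\psi_n|$ would also tend weakly to $0$, and $\langle A|\psi_n|,|\psi_n|\rangle\to q+1$. This is impossible when $q+1$ is an isolated simple eigenvalue.

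So \eqref{resolvent} continues $\mathcal P_o$ meromorphically to a disc of radius larger than $1/q$. By \eqref{sphere}, the same is true of $\sum_n\beta_n(q\zeta)^{kn}$. The convergence theorem for Markov chains gives $\beta_n\to0$, so this series has no pole on $|\zeta|=1/q$. Hence $\beta_n$ decays exponentially, and WSG follows from the implication (e)$\Rightarrow$(a) of Theorem \ref{main}(1).
\end{proof}

\begin{thebibliography}{AFLV}
\bibitem[AFLV]{AFLV} J. F. Alves, J. M. Freitas, S. Luzzatto and S. Vaienti, \emph{From rates of mixing to recurrence times via large deviations}, Adv. Math. 228 (2011).
\bibitem[APW]{APW} C. Arends, C. Peterson and T. Weich, \emph{Resonances on geometrically finite graphs}, arXiv:2603.26443.
\bibitem[BL]{BL} B. Bekka and A. Lubotzky, \emph{Lattices with and lattices without spectral gap}, Groups Geom. Dyn. 5 (2011), 251--264.
\bibitem[BPP]{BPP} A. Broise-Alamichel, J. Parkkonen and F. Paulin, \emph{Equidistribution and counting under equilibrium states in negative curvature and trees}, Progr. Math. 329, Birkh\"auser, 2019; arXiv:1612.06717.
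\bibitem[BPP2]{BPP2} A. Broise-Alamichel, J. Parkkonen and F. Paulin, \emph{Rate of mixing for equilibrium states in negative curvature and trees}, arXiv:2010.08212.
\bibitem[BM]{BM} M. Burger and S. Mozes, \emph{CAT$(-1)$-spaces, divergence groups and their commensurators}, J. Amer. Math. Soc. 9 (1996).
\bibitem[CNW]{CNW} J. Chover, P. Ney and S. Wainger, \emph{Functions of probability measures}, J. Analyse Math. 26 (1973).
\bibitem[CFS]{CFS} C. Ciobotaru, V. Finkelshtein and C. Sert, \emph{(Non)-escape of mass and equidistribution for horospherical actions on trees}, arXiv:1910.14503.
\bibitem[CS]{CS} V. Cyr and O. Sarig, \emph{Spectral gap and transience for Ruelle operators on countable Markov shifts}, Comm. Math. Phys. 292 (2009).
\bibitem[DOP]{DOP} F. Dal'bo, J.-P. Otal and M. Peign\'e, \emph{S\'eries de Poincar\'e des groupes g\'eom\'etriquement finis}, Israel J. Math. 118 (2000).
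\bibitem[EO]{EO} P. Embrechts and E. Omey, \emph{Functions of power series}, Yokohama Math. J. 32 (1984).
\bibitem[EM]{EM} A. Eskin and C. McMullen, \emph{Mixing, counting, and equidistribution in Lie groups}, Duke Math. J. 71 (1993).
\bibitem[Go]{Go} S. Gou\"ezel, \emph{Sharp polynomial estimates for the decay of correlations}, Israel J. Math. 139 (2004).
\bibitem[Kw]{Kw} S. Kwon, \emph{Effective mixing and counting in Bruhat-Tits trees}, arXiv:1506.04306. Published in Ergodic Theory Dynam. Systems, with a corrigendum (2017). All comparisons above are with the arXiv version.
\bibitem[Kw2]{Kw2} S. Kwon, \emph{Zeta renormalization and pressure at infinity for an infinitely cusped tree lattice}, arXiv:2608.25786.
\bibitem[MT]{MT} S. Meyn and R. Tweedie, \emph{Markov chains and stochastic stability}, Springer, 1993.
\bibitem[MO]{MO} A. Mohammadi and H. Oh, \emph{Matrix coefficients, counting and primes for orbits of geometrically finite groups}, J. Eur. Math. Soc. 17 (2015).
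\bibitem[Rob]{Rob} T. Roblin, \emph{Ergodicit\'e et \'equidistribution en courbure n\'egative}, M\'em. Soc. Math. Fr. 95 (2003).
\bibitem[Rog]{Rog} B. A. Rogozin, \emph{An estimate of the remainder term in limit theorems of renewal theory}, Theory Probab. Appl. 18 (1973).
\bibitem[Sa]{Sa} O. Sarig, \emph{Subexponential decay of correlations}, Invent. Math. 150 (2002).
\bibitem[ST]{ST} B. Schapira and S. Tapie, \emph{Regularity of entropy, geodesic currents and entropy at infinity}, Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021).
\bibitem[Yo]{Yo} L.-S. Young, \emph{Recurrence times and rates of mixing}, Israel J. Math. 110 (1999).
\end{thebibliography}

\end{document}
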